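\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate{label=(\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\jj}{\mathfrak{j}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

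\title[Adiabatic compactness via the center of mass]{Adiabatic compactness for holomorphic curves via the center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In \cite{CC}, Cant and Chen proved that holomorphic curves whose boundary Lagrangians collapse onto one another converge to holomorphic curves joined by gradient flow lines. Their proof rests on an exponential $C^{1}$ estimate. We give a short proof which uses no decay estimate. Averaging the Cauchy--Riemann equation across a thin strip shows that its center of mass solves the integrated gradient flow equation, with an error bounded by the energy, however long the strip is. Bubbling is handled by a single extremal choice. The argument also removes the assumption that the almost complex structures are fixed and compatible along the limit Lagrangians.
\end{abstract}
\maketitle
\tableofcontents

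\section{Introduction}\label{sec:intro}

This paper gives a new proof of the adiabatic compactness theorem of Cant and Chen \cite[Theorem 1.3]{CC}. That theorem extends the relation between thin holomorphic curves and Morse theory, found by Floer \cite{Floer} and developed by Fukaya--Oh \cite{FO} and Ekholm \cite{Ekholm}, to limits which contain non-constant holomorphic curves of any genus. Mixed limits of this kind also occur in Legendrian contact homology \cite{EES}, and closed string analogues are treated in \cite{MT,OZ,Cant}.

We begin by recalling the setting. Convergence of forms, submanifolds and complex structures is always in $C^{\infty}$. Let $L^{1},\dots,L^{k}$ be closed embedded Lagrangians in a symplectic manifold $(W,\omega)$, any two of which meet in a finite set. Fix a function $\pi:\set{1,\dots,\ell}\to\set{1,\dots,k}$ and Lagrangians $L^{i}_{n}\to L^{\pi(i)}$. A pair $i\ne j$ with $\pi(i)=\pi(j)$ has \emph{adiabatic type} if, in some Weinstein neighbourhood of the common limit,
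\begin{equation*}
L^{i}_{n}=\operatorname{graph}(\epsilon_{n}\mathfrak{a}_{n})\quad\text{and}\quad L^{j}_{n}=\operatorname{graph}(\epsilon_{n}(\mathfrak{a}_{n}+\d f_{n})).
\end{equation*}
Here $0<\epsilon_{n}\to0$, the closed forms $\mathfrak{a}_{n}$ converge, and $\d f_{n}\to\d f^{ij}$ for a Morse function $f^{ij}$. These data may depend on the pair, and $f^{ji}=-f^{ij}$. Our sign convention is $\omega=-\d\lambda_{\mathrm{can}}$.

Given an $\omega$-tame $J$ and a function $f$ on a closed Lagrangian $L$, define the vector field $\nabla f$ on $L$ by
\begin{equation}\label{eq:gradient}
\omega(v,J\nabla f)=\d f(v)\quad\text{for all }v\in TL.
\end{equation}
If $J$ is compatible along $L$, this is the gradient for the metric $\omega(-,J-)$. In general, $\nabla f$ vanishes at the critical points and $\d f(\nabla f)>0$ elsewhere. So when $f$ is Morse, every flow line $\gamma$ has critical limits $\gamma(\pm\infty)$. A \emph{broken flow line} is a list $\gamma_{0},\dots,\gamma_{m}$ of flow lines, defined on closed intervals, with $\gamma_{a}(+\infty)=\gamma_{a+1}(-\infty)$ for $a<m$. Its two endpoints need not be critical.

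Throughout, $S$ is $[0,1]$ or $\R/\Z$, and $\HH$ is the closed upper half-plane. A \emph{punctured surface} is a compact Riemann surface, possibly with boundary, minus finitely many points. An \emph{end} is a holomorphic parametrization of a neighbourhood of a puncture by $[0,\infty)\times S$. An interval $[a,R]$ with $R=\infty$ means $[a,\infty)$. The next two definitions are those of \cite{CC}.

\begin{defn}\label{defn:curve}
A \emph{generalized $J$-holomorphic curve} is a finite graph, in which loops, multiple edges and exterior edges (edges with a free end) are allowed, together with the following labels. A vertex $v$ carries a $J$-holomorphic map $u_{v}$ on a connected punctured surface $\Sigma_{v}$. This map sends each component of $\bd\Sigma_{v}$ into some $L^{a}$ and extends continuously over the punctures, which correspond to the half-edges at $v$. An edge is one of the following:
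\begin{enumerate}
\item an \emph{interior node}, labelled by a point of $W$, at interior punctures;
\item a \emph{boundary node}, labelled by a point of some $L^{a}$, at boundary punctures with $L^{a}$ on both sides;
\item an \emph{intersection}, labelled by a point of $L^{a}\cap L^{b}$ with $a\neq b$, at boundary punctures between $L^{a}$ and $L^{b}$, the order being opposite at the two ends of the edge;
\item an \emph{adiabatic edge}, labelled by a pair $i\ne j$ with $\pi(i)=\pi(j)$ and a broken flow line of $f^{ij}$, at boundary punctures with $L^{\pi(i)}$ on both sides.
\end{enumerate}
In (i)--(iii), the label is the value of the vertex maps at the punctures of the edge. In (iv), the flow line joins the values at the two punctures; if the edge is exterior, it joins the value at the single puncture to a critical point.
\end{defn}

\begin{defn}\label{defn:convergence}
Maps $u_{n}:\Sigma_{n}\to W$ \emph{converge} to such a graph if $\Sigma_{n}$ can be cut along arcs and circles into one piece for each vertex and one for each edge, adjacent as in the graph, with the following properties.
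\begin{enumerate}[label=(\alph*)]
\item The piece $\Sigma^{v}_{n}$ of a vertex is compact, and its cuts have holomorphic collars $[0,r_{n}]\times S$, with the cut at $s=r_{n}\to\infty$. There are embeddings $\psi_{n}:\Sigma_{n}^{v}\to\Sigma_{v}$, with $\psi_{n}^{-1}(\bd\Sigma_{v})=\Sigma_{n}^{v}\cap\bd\Sigma_{n}$, whose images exhaust $\Sigma_{v}$ and under which the complex structures converge on compact sets. A sequence $\psi_{n}(z_{n})$ leaves every compact set if and only if $z_{n}$ eventually lies in the collars and $s(z_{n})\to\infty$. Finally, $\sup_{\Sigma^{v}_{n}}\dist(u_{n},u_{v}\circ\psi_{n})\to0$.
\item The piece of an edge is biholomorphic to $[0,R_{n}]\times S$, where $R_{n}\to\infty$, and $R_{n}=\infty$ for an exterior edge. If the edge is not adiabatic, $u_{n}$ converges uniformly on this piece to the label.
\item For an adiabatic edge labelled by $\gamma_{0},\dots,\gamma_{m}$, the interval $[0,R_{n}]$ splits into consecutive intervals over which, alternately, $u_{n}$ follows $\gamma_{a}$ and converges uniformly to $\gamma_{a}(+\infty)$. Here $u_{n}$ \emph{follows} $\gamma$ over $I_{n}$ if there are $s_{n}$ such that $\epsilon_{n}(I_{n}-s_{n})$ converges to the domain of $\gamma$ and, with $\gamma$ extended by the flow,
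\begin{equation*}
\sup_{I_{n}\times[0,1]}\dist\big(u_{n}(s,t),\gamma(\epsilon_{n}(s-s_{n}))\big)\to0.
\end{equation*}
\end{enumerate}
\end{defn}

Write $E(u)=\int u^{*}\omega$ for the energy. We prove:

\begin{theorem}\label{theorem:main}
Suppose that every pair $i\ne j$ with $\pi(i)=\pi(j)$ has adiabatic type, and that $J_{n}\to J$, where $J_{n}$ and $J$ are $\omega$-tame. Let $u_{n}$ be $J_{n}$-holomorphic maps on connected punctured surfaces $\Sigma_{n}$ such that:
\begin{enumerate}
\item the images lie in one compact set $K\subset W$,
\item $\sup_{n}E(u_{n})<\infty$,
\item the Euler characteristics and the numbers of punctures are bounded,
\item $u_{n}$ sends each component of $\bd\Sigma_{n}$ into some $L^{i}_{n}$.
\end{enumerate}
Then a subsequence converges to a generalized $J$-holomorphic curve.
\end{theorem}

\begin{remark}
The statement in \cite{CC} assumes in addition that, along each $L^{a}$, the structure $J_{n}$ is compatible and independent of $n$. Its authors anticipate in \cite[\S2.2]{CC} that the second condition can be dropped. We use neither.
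\end{remark}

\subsubsection*{Outline of paper}
In \S\ref{sec:coordinates} we construct the function to be averaged, and \S\ref{sec:apriori} quotes two local facts about holomorphic maps. The central estimate is Lemma \ref{lemma:strip} in \S\ref{sec:center}. In \S\ref{sec:domains} we reduce Theorem \ref{theorem:main} to a statement about strips and cylinders with small derivative, which is proved in \S\ref{sec:low}.

Besides Weinstein's neighbourhood theorem, the quoted results are the mean value inequality, local elliptic compactness, Deligne--Mumford compactness, and continuity of isothermal coordinates. None of them involves two Lagrangians. We use no result of \cite{CC}, and we assume neither Gromov compactness nor removal of singularities.

\subsection{Cant and Chen's 2023 paper}
The main difficulty is a long strip $u_{n}$ between an adiabatic pair. One knows that $\abs{\d u_{n}}\to0$, but the flow line appears only when $s$ is rescaled by $\epsilon_{n}$, and there is no bound on $\epsilon_{n}^{-1}\abs{\d u_{n}}$. Following Floer, Cant and Chen derive a second order differential inequality for the $L^{2}$ norm of a corrected fibre coordinate. They deduce exponential decay in $W^{1,2}$ and bootstrap it to $C^{1}$. They then treat separately the middle of the strip and two end zones of length about $\log(1/\epsilon_{n})$.

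The conclusion, however, is a $C^{0}$ statement, and it can be reached without bounding the rescaled derivative. Consider a holomorphic function $q+\ii p$ on a strip, with $p=0$ at $t=0$ and $p=\epsilon f'(q)$ at $t=1$. Then
\begin{equation*}
\frac{\d}{\d s}\int_{0}^{1}q\,\d t=\int_{0}^{1}\bd_{t}p\,\d t=\epsilon f'(q(s,1)).
\end{equation*}
We show that on a manifold the same identity holds with an error \emph{quadratic} in the length of the arc $u(s,-)$. The integral of this error is bounded by the energy, which is small by Stokes' theorem. The estimate holds right up to the ends of the strip, so the flow lines automatically meet the holomorphic pieces.

The second simplification concerns bubbling. In \cite[\S5]{CC} the domain is cut by several iterative procedures, the last of which is controlled by a weighted energy. We choose, once, a decomposition with the largest possible number of non-constant bubbles.

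Several ingredients have precedents. The closest is \cite{Cant}, where the center of mass of a cylinder in $\R^{2n}$ is used for a constant complex structure, in combination with exponential estimates; see also \cite{OZ}. The map in Lemma \ref{lemma:Z} is a first order version of the almost holomorphic extensions of H\"ormander and Wermer \cite{HW}. Lemma \ref{lemma:orbits} is an elementary case of the theory of asymptotic pseudotrajectories \cite{BH}. Adding components to a Deligne--Mumford limit is the standard route to Gromov compactness, as in \cite{BEHWZ}, and the choice of points in Proposition \ref{prop:maximal} is Schoen's familiar alternative to Hofer's lemma.

\section{Complex coordinates near a Lagrangian}\label{sec:coordinates}

Fix a proper embedding $W\subset\R^{N}$ and use it to measure lengths. Enlarge $K$ so that it contains a neighbourhood of every $L^{a}$. We always take $n$ large. The letter $C$ denotes constants which do not depend on $n$, on the map considered, or on its domain.

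\subsection{Normalizing the boundary conditions}\label{sec:normalize}
Suppose $\pi(i)=\pi(j)$, and put $L=L^{\pi(i)}$. If $i\ne j$, take the Weinstein neighbourhood of the pair and put $f=f^{ij}$. If $i=j$, take any Weinstein neighbourhood and put $\epsilon_{n}=0$ and $f_{n}=f=0$. In both cases $L^{i}_{n}$ is the graph of a closed form $\alpha_{n}\to0$, and $L^{j}_{n}$ is the graph of $\alpha_{n}+\epsilon_{n}\d f_{n}$.

Precompose the Weinstein chart with the fibrewise translation by $\alpha_{n}$. This gives a convergent sequence of symplectic embeddings of a fixed compact disk bundle $U\subset T^{*}L$ into $W$. In the resulting coordinates $(q,p)\in U$ we still have $J_{n}\to J$, and
\begin{equation*}
L^{i}_{n}=\set{p=0},\qquad L^{j}_{n}=\set{p=\epsilon_{n}\d f_{n}(q)}.
\end{equation*}
The point of $W$ with coordinates $(q,p)$ is within $C\abs{p}+o(1)$ of $q\in L\subset\R^{N}$.

\subsection{An almost holomorphic map}
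\begin{lemma}\label{lemma:Z}
There are smooth maps $Z_{n}:U\to\C^{N}$, and vector fields $X_{n}$ on $L$ converging uniformly to $\nabla f$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\abs{Z_{n}(q,p)-q}\le C\abs{p}$,
\item $\abs{\d Z_{n}\circ J_{n}-\ii\,\d Z_{n}}\le C\abs{p}$,
\item $\Im Z_{n}=0$ on $L^{i}_{n}$, and $\Im Z_{n}=\epsilon_{n}X_{n}(q)$ on $L^{j}_{n}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Along the zero section, tameness gives $T_{q}U=T_{q}L\oplus J_{n}T_{q}L$. Let $\Theta_{n}:T_{q}U\to\C^{N}$ be the complex linear map $v+J_{n}w\mapsto v+\ii w$, where $v,w\in T_{q}L\subset\R^{N}$. Regard a covector $p$ as a vertical vector in $T_{q}U$, and set
\begin{equation*}
Z_{n}(q,p)=q+\Theta_{n}(p),\qquad X_{n}=\Im\Theta_{n}(\d f_{n}).
\end{equation*}
The maps $Z_{n}$ converge in $C^{\infty}$, and (a) and (c) are immediate. Along the zero section $\d Z_{n}=\Theta_{n}$. So the form in (b) vanishes there, and it is bounded in $C^{1}$, which proves (b).

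Finally, the vertical vector $\d f_{n}$ differs from $J_{n}X_{n}$ by a vector tangent to $L$. Hence $\d f_{n}(v)=\omega(v,\d f_{n})=\omega(v,J_{n}X_{n})$ for $v\in TL$. Comparison with \eqref{eq:gradient} shows that $X_{n}\to\nabla f$.
\end{proof}

\section{A priori estimates}\label{sec:apriori}

\begin{lemma}[{Mean value inequality, \cite[Lemma 4.3.1]{MS}}]\label{lemma:mvp}
There is $E_{0}>0$ with the following property. Let $z\in\HH$, and let $v:D(z,r)\cap\HH\to K$ be a $J$-holomorphic map which sends the real points into one of the $L^{a}$. If $E(v)<E_{0}$, then $\abs{\d v(z)}^{2}\le Cr^{-2}E(v)$.
\end{lemma}

\begin{lemma}[{Local compactness, \cite[Theorem B.4.2]{MS}}]\label{lemma:local}
Let $\jj_{n}\to\jj$ be complex structures on a surface $\Sigma$. Let $v_{n}$ be $(\jj_{n},J_{n})$-holomorphic maps into $K$ whose domains exhaust $\Sigma$, and which send each component of $\bd\Sigma$ into $L^{i}_{n}$, for a label $i$ independent of $n$. If $\d v_{n}$ is bounded on each compact set, then a subsequence converges in $C^{\infty}_{\mathrm{loc}}$ to a $J$-holomorphic map with boundary on the corresponding $L^{\pi(i)}$.
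\end{lemma}

The reference states Lemma \ref{lemma:local} for one fixed Lagrangian. That suffices, because the assertion is local on $\Sigma$, and $L^{i}_{n}$ is carried to $L^{\pi(i)}$ by diffeomorphisms converging to the identity.

\section{Center of mass estimates for cylinders and strips}\label{sec:center}

In this section $u:[a,b]\times S\to K$ is $J_{n}$-holomorphic, $\delta=\max\abs{\d u}$, and $\len(s)\le\delta$ is the length of $u(s,-)$. Since the $J_{n}$ are uniformly tame on $K$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:length}
\int_{a}^{b}\len(s)^{2}\,\d s\le\int_{a}^{b}\!\!\int_{S}\abs{\bd_{t}u}^{2}\,\d t\,\d s\le CE(u).
\end{equation}

\begin{lemma}\label{lemma:cylinder}
If $S=\R/\Z$, then the image of $u$ has diameter at most $C(\delta+E(u))$.
\end{lemma}
\begin{proof}
Extend $J_{n}$ by zero on the normal bundle of $W\subset\R^{N}$, so that it becomes a matrix valued function on $W$. Let $c(s)=\int_{S}u(s,t)\,\d t\in\R^{N}$. Since $\int_{S}\bd_{t}u\,\d t=0$,
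\begin{equation*}
\abs{c'(s)}=\Big|\int_{S}\big(J_{n}(u(s,t))-J_{n}(u(s,0))\big)\bd_{t}u\,\d t\Big|\le C\len(s)^{2}.
\end{equation*}
Now use \eqref{eq:length} and $\abs{u(s,t)-c(s)}\le\delta$.
\end{proof}

\begin{lemma}\label{lemma:strip}
In the setting of \S\ref{sec:normalize}, let $u=(q,p)$ be a strip in $U$ with $u(s,0)\in L^{i}_{n}$ and $u(s,1)\in L^{j}_{n}$. Then the path $x(s)=q(s,1)$ satisfies
\begin{equation}\label{eq:key}
\Big|x(b)-x(a)-\epsilon_{n}\int_{a}^{b}X_{n}(x(s))\,\d s\Big|\le C(\delta+\epsilon_{n}).
\end{equation}
\end{lemma}
\begin{proof}
Since $p(s,0)=0$, we have $\abs{p(s,t)}\le C\len(s)$. By Lemma \ref{lemma:Z}(b), the map $w=Z_{n}\circ u$ therefore satisfies
\begin{equation*}
\abs{\bd_{s}w+\ii\,\bd_{t}w}\le C\len(s)\abs{\bd_{t}u}.
\end{equation*}
Put $c(s)=\int_{0}^{1}\Re w(s,t)\,\d t$. Integrate the real part of $\bd_{s}w+\ii\,\bd_{t}w$ over $t$, and use Lemma \ref{lemma:Z}(c):
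\begin{equation*}
\abs{c'(s)-\epsilon_{n}X_{n}(x(s))}\le C\len(s)^{2}.
\end{equation*}
Lemma \ref{lemma:Z}(a) gives $\abs{c(s)-x(s)}\le C\delta$. So, by \eqref{eq:length}, the left side of \eqref{eq:key} is at most $C(\delta+E(u))$.

By Stokes' theorem, $E(u)$ is the integral of $-\lambda_{\mathrm{can}}$ around the rectangle. The bottom contributes $0$, and the two vertical sides contribute at most $C\delta$. The top contributes $\epsilon_{n}\big(f_{n}(x(b))-f_{n}(x(a))\big)\le C\epsilon_{n}$.
\end{proof}

\section{Plumbed domains}\label{sec:domains}

In this section we prove Theorem \ref{theorem:main}, assuming Theorem \ref{theorem:low} below. The latter is proved in \S\ref{sec:low} using only \S\ref{sec:coordinates} and \S\ref{sec:center}.

\subsection{Models for a sequence of domains}
Take two disjoint ends of a punctured surface, with the same $S$. To \emph{plumb} them with length $R$, delete $(R,\infty)\times S$ from both, and identify the two copies of $[0,R]\times S$ by $(s,t)\sim(R-s,\theta-t)$. Here $\theta=1$ for strips, and $\theta$ is arbitrary for cylinders.

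\begin{defn}
A \emph{model} for a sequence $\Sigma_{n}$ consists of:
\begin{enumerate}
\item a punctured surface $(\Sigma,\jj)$, possibly disconnected, with disjoint ends at its punctures, some of which are grouped in pairs;
\item complex structures $\jj_{n}\to\jj$ on $\Sigma$ which equal $\jj$ on the ends;
\item biholomorphisms from $\Sigma_{n}$ to surfaces obtained from $(\Sigma,\jj_{n})$ by plumbing every pair, with lengths tending to infinity.
\end{enumerate}
\end{defn}

Each pair gives a \emph{neck} $[0,R_{n}]\times S\subset\Sigma_{n}$, and each unpaired end gives a neck with $R_{n}=\infty$. Let $\Sigma(r)$ be the compact surface left after deleting $(r,\infty)\times S$ from every end. It is a subset of $\Sigma_{n}$ as soon as $2r<R_{n}$ for all necks. In this way $u_{n}$ is defined on any compact subset of $\Sigma$ for large $n$. We always pass to a subsequence so that each component of $\bd\Sigma$ has a label $i$ independent of $n$. Replacing the ends by their subsets $[r,\infty)\times S$ gives a model with the same maps $u_{n}$. So any given point of $\Sigma$ may be assumed to lie outside the ends.

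We quote the Deligne--Mumford theorem for bordered surfaces, written in the plumbing coordinates around the limit; see \cite[\S\S3--4]{Liu}, and \cite[\S8]{HK} for these coordinates in the closed case.

\begin{theorem}[Deligne--Mumford compactness]\label{theorem:DM}
Let $\Sigma_{n}$ be connected punctured surfaces of one topological type, whose doubles have negative Euler characteristic. Along a subsequence there are data (i) and (ii) such that $\Sigma_{n}$ is obtained from $(\Sigma,\jj_{n})$ by plumbing every pair and truncating certain unpaired cylindrical ends to $[0,R_{n}]\times\R/\Z$. All the lengths tend to infinity.
\end{theorem}

The truncated ends account for boundary circles which shrink to points.

\begin{cor}\label{cor:model}
A subsequence of the domains in Theorem \ref{theorem:main} has a model.
\end{cor}
\begin{proof}
Pass to a subsequence of one topological type. Remove three interior points from each $\Sigma_{n}$, apply Theorem \ref{theorem:DM}, and fill these three punctures in again. Truncating an end at $R_{n}$ is the same as plumbing it, with length $R_{n}-1$, to a new component $[-1,\infty)\times\R/\Z$.
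\end{proof}

\subsection{Adding a component to a model}
We use two operations. Both change the model and leave $\Sigma_{n}$ as it is.

\subsubsection{Splitting a neck}
Consider a neck $[0,R_{n}]\times S$ and numbers $s_{n}$ with
\begin{equation}\label{eq:deep}
s_{n}\to\infty\quad\text{and}\quad R_{n}-s_{n}\to\infty.
\end{equation}
Add a component $\R\times S$ with ends $\set{\abs{s}\ge1}$, and replace the neck by the two necks $[0,s_{n}-1]\times S$ and $[s_{n}+1,R_{n}]\times S$. On the new component, the maps are $u_{n}(s_{n}+s,t)$. On the old components nothing changes.

\subsubsection{Rescaling at a point}
Let $z\in\Sigma$ lie outside the ends. Put $\Omega=\C$ if $z$ is an interior point, and $\Omega=\HH$ otherwise, and write $\Omega(r)=\set{w\in\Omega:\abs{w}\le r}$. Isothermal coordinates depend continuously on the complex structure in $C^{\infty}$, both in the interior \cite{EE} and at the boundary \cite{ES}. That is, there are $\jj_{n}$-holomorphic charts $\phi_{n}:\Omega(3)\to\Sigma$, with images as close to $z$ as we like, which converge to a $\jj$-holomorphic chart $\phi$ with $\phi(0)=z$.

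Let \emph{centers} $c_{n}\to0$, real if $\Omega=\HH$, and \emph{scales} $0<\mu_{n}\to0$ be given. The maps $\phi^{-1}(\phi_{n}(c_{n}+w))-w$ tend to zero on $\Omega(2)$. Cutting them off gives diffeomorphisms $\chi_{n}\to\mathrm{id}$ of $\Sigma$, supported near $z$, with $\chi_{n}(\phi(w))=\phi_{n}(c_{n}+w)$ on $\Omega(1)$. Pull the model back by $\chi_{n}$, so that $\jj_{n}=\jj$ on $\phi(\Omega(1))$.

Now puncture $\Sigma$ at $z$, with end $\phi(\Omega(1)\setminus\set{0})$, and add a component $\Omega$ with end $\set{\abs{w}\ge1}$. In logarithmic coordinates, the identification $w\sim\phi(\mu_{n}w)$ is a plumbing whose length tends to infinity, and it restores the original surface. So we have a new model. On the new component, the maps are $u_{n}(\phi_{n}(c_{n}+\mu_{n}w))$. On the components not containing $z$ nothing changes.

\subsection{Convergence of low energy regions}
\begin{theorem}\label{theorem:low}
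Let $I_{n}$ be closed intervals, possibly unbounded, and let $u_{n}:I_{n}\times S\to K$ be $J_{n}$-holomorphic with $\delta_{n}:=\sup\abs{\d u_{n}}\to0$. For strips, assume $u_{n}(s,0)\in L^{i}_{n}$ and $u_{n}(s,1)\in L^{j}_{n}$.
\begin{enumerate}[label=(\alph*)]
\item For cylinders, and for strips with $i=j$ or $\pi(i)\ne\pi(j)$, a subsequence converges uniformly to a point. For strips, this point lies in $L^{\pi(i)}\cap L^{\pi(j)}$.
\item For an adiabatic pair and $I_{n}=[0,R_{n}]$, a subsequence converges to a broken flow line of $f^{ij}$, as in Definition \ref{defn:convergence}(c). It starts at $\lim u_{n}(0,t)$. It finishes at $\lim u_{n}(R_{n},t)$ if the $R_{n}$ are finite, and at a critical point if $R_{n}=\infty$.
\end{enumerate}
\end{theorem}

Part (a) applies in particular to the constant data $J_{n}=J$, $\pi=\mathrm{id}$, $L^{a}_{n}=L^{a}$. This yields the two facts that we need about limit curves.

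\begin{cor}\label{cor:limits}
There is $\hbar>0$ with the following property. Let $v$ be a $J$-holomorphic map of finite energy from a punctured surface to $K$, sending each boundary component into some $L^{a}$.
\begin{enumerate}[label=(\alph*)]
\item In each end, $\abs{\d v}\to0$ and $v$ converges to a point as $s\to\infty$.
\item If the domain is $\C$, $\HH$ or $\R\times S$, and $v$ is not constant, then $E(v)\ge\hbar$.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma \ref{lemma:mvp} gives $\abs{\d v}\to0$ in each end. Theorem \ref{theorem:low}(a), applied to the restrictions of $v$ to $[n,\infty)\times S$, then proves (a).

For (b), removing the origin from $\C$ or $\HH$ reduces us to $\R\times S$. Suppose that $v_{n}$ are non-constant and $E(v_{n})\to0$. We may assume that they have the same $S$ and, for strips, the same boundary Lagrangians $L^{a},L^{b}$. By Lemma \ref{lemma:mvp} and Theorem \ref{theorem:low}(a), a subsequence converges uniformly to a point $x$.

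Choose a primitive $\lambda$ of $\omega$ near $x$, which in the case of strips vanishes on $L^{a}$. For cylinders, and for $a=b$, Stokes' theorem and (a) give $E(v_{n})=0$. For $a\ne b$, write $\lambda|_{L^{b}}=\d h$ near $x$. Then $E(v_{n})=h(v_{n}(-\infty))-h(v_{n}(+\infty))$. Both limits lie in the finite set $L^{a}\cap L^{b}$, so both equal $x$ for large $n$, and again $E(v_{n})=0$. This is impossible for non-constant maps.
\end{proof}

\subsection{Models with the most bubbles}
Return to the maps of Theorem \ref{theorem:main}. A \emph{bubble} of a model is a component, biholomorphic to $\C$, $\HH$ or $\R\times S$, on which $u_{n}$ converges in $C^{\infty}_{\mathrm{loc}}$ to a non-constant map. Compact subsets of distinct components are eventually disjoint in $\Sigma_{n}$. So by Corollary \ref{cor:limits}(b), a model has at most $\hbar^{-1}\sup E(u_{n})$ bubbles.

Call a model \emph{maximal} if it has the largest number of bubbles among all models of all subsequences. Maximal models exist by Corollary \ref{cor:model}, and they stay maximal along further subsequences.

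\begin{prop}\label{prop:maximal}
In every maximal model:
\begin{enumerate}[label=(\alph*)]
\item $\d u_{n}$ is bounded on each compact subset of $\Sigma$;
\item in each neck, $\max_{t}\abs{\d u_{n}(s_{n},t)}\to0$ whenever $s_{n}$ satisfies \eqref{eq:deep}.
\end{enumerate}
\end{prop}
\begin{proof}
We pass to subsequences freely. Suppose that (a) fails near a point $z$. The component of $z$ is not a bubble, so rescaling at $z$ preserves all bubbles and gives another maximal model.

Put $v_{n}=u_{n}\circ\phi_{n}$. There are $w_{n}'\to0$ with $\abs{\d v_{n}(w_{n}')}\to\infty$. Choose $\rho_{n}\to0$ with $\rho_{n}\ge2\abs{w_{n}'}$ and $\rho_{n}\abs{\d v_{n}(w_{n}')}\to\infty$. Let $w_{n}$ maximize $(\rho_{n}-\abs{w})\abs{\d v_{n}(w)}$ on $\Omega(\rho_{n})$, and set $M_{n}=\abs{\d v_{n}(w_{n})}$ and $h_{n}=(\rho_{n}-\abs{w_{n}})/2$. Then
\begin{equation}\label{eq:picking}
h_{n}M_{n}\to\infty,\qquad \abs{\d v_{n}(w)}\le2M_{n}\ \text{ for }\abs{w-w_{n}}\le h_{n}.
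\end{equation}

If $z$ is an interior point, rescale with centers $w_{n}$ and scales $1/M_{n}$. By \eqref{eq:picking}, the derivative on the new component is eventually at most $2$ on each compact set, and it has norm $1$ at the origin. By Lemma \ref{lemma:local}, this component is an additional bubble, which is a contradiction. Thus in no maximal model does (a) fail near an interior point.

If $z\in\bd\Sigma$ and $M_{n}\Im w_{n}$ is bounded, rescale with centers $\Re w_{n}$ and scales $1/M_{n}$. The derivative has norm $1$ along the bounded sequence $\ii M_{n}\Im w_{n}$, and we get an additional bubble in the same way. If instead $M_{n}\Im w_{n}\to\infty$, rescale with centers $\Re w_{n}$ and scales $\Im w_{n}$. In the resulting maximal model the derivative blows up at the interior point $\ii\in\HH$, which we have just excluded. This proves (a).

If (b) fails, we may assume that $\max_{t}\abs{\d u_{n}(s_{n},t)}$ is bounded away from zero. Split the neck at $s_{n}$. The new model is maximal, so it satisfies (a). By Lemma \ref{lemma:local}, the new component is an additional bubble, which is again a contradiction.
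\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{theorem:main}]
Take a maximal model. By Proposition \ref{prop:maximal}(a) and Lemma \ref{lemma:local}, a subsequence converges in $C^{\infty}_{\mathrm{loc}}(\Sigma)$ to a $J$-holomorphic map $u$ of finite energy. By Corollary \ref{cor:limits}(a), $u$ extends continuously over the punctures. Choose $r_{n}\to\infty$ so slowly that $R_{n}-2r_{n}\to\infty$ for every neck and
\begin{equation}\label{eq:slow}
\sup_{\Sigma(r_{n})}\dist(u_{n},u)\to0.
\end{equation}

The vertices of the limit graph are the components of $\Sigma$, labelled by the restrictions of $u$. Their pieces are the components of $\Sigma(r_{n})\subset\Sigma_{n}$, with collars $[0,r_{n}]\times S$, and $\psi_{n}$ is the inclusion into $\Sigma$. Definition \ref{defn:convergence}(a) holds by construction and \eqref{eq:slow}.

The edges are the necks, and their pieces are the remaining regions $[r_{n},R_{n}-r_{n}]\times S$. On these regions $\sup\abs{\d u_{n}}\to0$, by Proposition \ref{prop:maximal}(b). Along a further subsequence, Theorem \ref{theorem:low} supplies the edge labels and the convergence in Definition \ref{defn:convergence}(b) and (c). A cylinder gives an interior node. A strip with labels $i,j$ gives a boundary node if $i=j$, an intersection if $\pi(i)\ne\pi(j)$, and an adiabatic edge otherwise. The labels occur in opposite orders at two paired punctures, since plumbing sends $t$ to $1-t$.

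Finally, by \eqref{eq:slow}, the restriction of $u_{n}$ to each cut converges to the value of $u$ at the corresponding puncture. This gives the matching conditions of Definition \ref{defn:curve}.
\end{proof}

\section{Low energy regions}\label{sec:low}

It remains to prove Theorem \ref{theorem:low}. Since $K$ is compact, part (a) follows once the diameter of the image of $u_{n}$ tends to zero.

\subsection{Cylinders}
Cover $K$ by finitely many open sets on which $\omega$ has a bounded primitive, and let $\rho$ be a Lebesgue number of this cover. Fix $a\in I_{n}$, and let $D(b)=\diam u_{n}([a,b]\times S)$ for $b\ge a$ in $I_{n}$. If $D(b)<\rho$, then the energy of this part of the cylinder is at most $C\delta_{n}$, by Stokes' theorem. Lemma \ref{lemma:cylinder} then gives $D(b)\le C\delta_{n}$. The function $D$ is continuous and $D(a)\le\delta_{n}$. So for large $n$ we have $D(b)\le C\delta_{n}$ for all $a$ and $b$.

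\subsection{Strips}
Every point in the image of $u_{n}$ is within $\delta_{n}$ of both $L^{i}_{n}$ and $L^{j}_{n}$. If $\pi(i)\ne\pi(j)$, the image therefore eventually lies in any given neighbourhood of the finite set $L^{\pi(i)}\cap L^{\pi(j)}$. The image is connected, so its diameter tends to zero.

If $\pi(i)=\pi(j)$, the image eventually lies in the chart $U$ of \S\ref{sec:normalize}. Let $x_{n}:I_{n}\to L$ be the path of Lemma \ref{lemma:strip}. Then
\begin{equation}\label{eq:close}
\sup_{s,t}\abs{u_{n}(s,t)-x_{n}(s)}\to0.
\end{equation}
When $i=j$ we have $\epsilon_{n}=0$, and \eqref{eq:key} says that the image of $x_{n}$ has diameter at most $C\delta_{n}$. This finishes part (a).

For an adiabatic pair, put $T_{n}=\epsilon_{n}R_{n}$ and $y_{n}(\tau)=x_{n}(\tau/\epsilon_{n})$. For $\tau,\tau'\in[0,T_{n}]$ with $\abs{\tau'-\tau}\le T$, the estimate \eqref{eq:key} gives
\begin{equation*}
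\Big|y_{n}(\tau')-y_{n}(\tau)-\int_{\tau}^{\tau'}\nabla f(y_{n}(\sigma))\,\d\sigma\Big|\le C(\delta_{n}+\epsilon_{n})+T\sup\abs{X_{n}-\nabla f}.
\end{equation*}
Let $\varphi$ be the flow of $\nabla f$. The map $\nabla f:L\to\R^{N}$ is Lipschitz, so Gr\"onwall's inequality yields
\begin{equation}\label{eq:pseudo}
\sup_{\abs{\tau'-\tau}\le T}\abs{y_{n}(\tau')-\varphi_{\tau'-\tau}(y_{n}(\tau))}\to0\quad\text{for every }T<\infty.
\end{equation}
In view of \eqref{eq:close}, part (b) follows from the next lemma.

\subsection{Convergence to broken flow lines}
\begin{lemma}\label{lemma:orbits}
Let $f$ be Morse, and let $y_{n}:[0,T_{n}]\to L$ be continuous paths satisfying \eqref{eq:pseudo}. Then a subsequence converges to a broken flow line, in the sense of Definition \ref{defn:convergence}(c) with $1$ in place of $\epsilon_{n}$. It runs from $\lim y_{n}(0)$ to $\lim y_{n}(T_{n})$, or to a critical point if $T_{n}=\infty$.
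\end{lemma}
\begin{proof}
We pass to subsequences freely. By \eqref{eq:pseudo}, if $y_{n}(\tau_{n})\to x$, then $y_{n}(\tau_{n}+\sigma)\to\varphi_{\sigma}(x)$ uniformly for bounded $\sigma$, wherever the left side is defined. With $\tau_{n}=0$, this settles the case of bounded $T_{n}$. So assume either that the $T_{n}$ are finite and tend to infinity, or that all are infinite.

\emph{Step 1: if $\tau_{n}\le\tau_{n}'$, $y_{n}(\tau_{n})\to x$ and $y_{n}(\tau_{n}')\to x'$, then $f(x)\le f(x')$.} Otherwise, choose a regular value $c$ with $f(x')<c<f(x)$. Let $\sigma_{n}$ be the last time in $[\tau_{n},\tau_{n}']$ at which $f(y_{n})=c$. We may assume that $y_{n}(\sigma_{n})\to z$ and $\min(1,\tau_{n}'-\sigma_{n})\to\theta$. Then $f(\varphi_{\theta}(z))\le c=f(z)$. Since $z$ is not critical, this forces $\theta=0$. But then $x'=z$, contradicting $f(x')<c$.

\emph{Step 2: choice of the flow lines.} Consider, along subsequences, families of times $\tau_{n}^{1}<\dots<\tau_{n}^{m}$ such that:
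\begin{enumerate}
\item their distances from each other, from $0$, and from $T_{n}$ tend to infinity;
\item each $y_{n}(\tau^{a}_{n})$ converges to a non-critical point $x_{a}$.
\end{enumerate}
Put $\gamma_{a}(\sigma)=\varphi_{\sigma}(x_{a})$. Step 1 gives $f(\gamma_{a}(T))\le f(\gamma_{a+1}(-T))$ for every $T$. Hence the critical values $f(\gamma_{a}(+\infty))$ increase strictly with $a$, and $m$ is bounded. Take a family with $m\ge0$ as large as possible. Adjoin the time $\tau_{n}^{0}=0$ and, if $T_{n}$ is finite, the time $\tau^{m+1}_{n}=T_{n}$. We may assume that $y_{n}$ converges at these times too. This defines flow lines $\gamma_{0}$ on $[0,\infty)$ and $\gamma_{m+1}$ on $(-\infty,0]$, which may be constant.

\emph{Step 3: the gaps.} Let $I_{n}^{a}$ be the set of times in $[0,T_{n}]$ within $\rho_{n}$ of $\tau^{a}_{n}$. Choose $\rho_{n}\to\infty$ so slowly that the distances between these intervals tend to infinity, and
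\begin{equation*}
\sup_{\tau\in I^{a}_{n}}\abs{y_{n}(\tau)-\gamma_{a}(\tau-\tau_{n}^{a})}\to0\quad\text{for every }a.
\end{equation*}
On the complementary gaps, the distance from $y_{n}$ to the critical set tends to zero uniformly, since otherwise the family could be enlarged. Each gap is connected, and the critical set is finite. So on the gap following $I^{a}_{n}$, the paths converge uniformly to their limit at its left endpoint, which is $\gamma_{a}(+\infty)$. If the gap is bounded, its right endpoint shows that this point also equals $\gamma_{a+1}(-\infty)$. If $T_{n}=\infty$, the last gap is unbounded, and the broken flow line finishes at the critical point $\gamma_{m}(+\infty)$.
\end{proof}

This proves Theorem \ref{theorem:low}, and with it Theorem \ref{theorem:main}.

\begin{thebibliography}{BEHWZ03}

\bibitem[BH96]{BH} M. Bena\"im and M. W. Hirsch, \emph{Asymptotic pseudotrajectories and chain recurrent flows, with applications}, J. Dynam. Differential Equations 8 (1996).

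\bibitem[BEHWZ03]{BEHWZ} F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki and E. Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. 7 (2003).

\bibitem[Can21]{Cant} D. Cant, \emph{Perturbed holomorphic cylinders, exponential estimates, and flow lines}, arXiv:2110.04630.

\bibitem[CC23]{CC} D. Cant and D. Chen, \emph{Adiabatic compactness for holomorphic curves with boundary on nearby Lagrangians}, arXiv:2302.13391.

\bibitem[EE69]{EE} C. J. Earle and J. Eells, \emph{A fibre bundle description of Teichm\"uller theory}, J. Differential Geom. 3 (1969).

\bibitem[ES70]{ES} C. J. Earle and A. Schatz, \emph{Teichm\"uller theory for surfaces with boundary}, J. Differential Geom. 4 (1970).

\bibitem[Ekh07]{Ekholm} T. Ekholm, \emph{Morse flow trees and Legendrian contact homology in 1-jet spaces}, Geom. Topol. 11 (2007).

\bibitem[EES09]{EES} T. Ekholm, J. Etnyre and J. Sabloff, \emph{A duality exact sequence for Legendrian contact homology}, Duke Math. J. 150 (2009).

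\bibitem[Flo89]{Floer} A. Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. 30 (1989).

\bibitem[FO97]{FO} K. Fukaya and Y.-G. Oh, \emph{Zero-loop open strings in the cotangent bundle and Morse homotopy}, Asian J. Math. 1 (1997).

\bibitem[HW68]{HW} L. H\"ormander and J. Wermer, \emph{Uniform approximation on compact sets in $\C^{n}$}, Math. Scand. 23 (1968).

\bibitem[HK14]{HK} J. H. Hubbard and S. Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. 98 (2014).

\bibitem[Liu20]{Liu} C.-C. M. Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^{1}$-equivariant pair}, J. Iranian Math. Soc. 1 (2020); arXiv:math/0210257.

\bibitem[MS12]{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, second edition, American Mathematical Society, 2012.

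\bibitem[MT09]{MT} I. Mundet i Riera and G. Tian, \emph{A compactification of the moduli space of twisted holomorphic maps}, Adv. Math. 222 (2009).

\bibitem[OZ11]{OZ} Y.-G. Oh and K. Zhu, \emph{Partial collapsing degeneration of Floer trajectories and adiabatic gluing}, arXiv:1103.3525.

\end{thebibliography}
\end{document}
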